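\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\low}{\mathit{low}}

\begin{document}

\title{A forward-backward dynamic all-pairs shortest paths algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a dynamic All-Pairs Shortest Paths (APSP) algorithm for complete directed graphs with independent uniform or exponential edge weights. When an edge receives a fresh random weight, the algorithm restores the distance matrix and all shortest paths trees in $O(\log n)$ expected time. This improves the $O(\log^2 n)$ bound of Peres, Sotnikov, Sudakov and Zwick and settles the problem they left open. It is optimal, as an update changes $\Theta(\log n)$ distances on average. The algorithm maintains the \emph{pertinent edges} that Wilson and Zwick introduced for their static forward-backward algorithm. We then show that the logarithmic barrier can be passed if distances are reported on demand. For every integer $1\le k\le\ln n$ we obtain an exact distance oracle with $O((\log n)/k)$ expected update time and $O(k)$ expected query time. In particular, both operations can be performed in $O(\sqrt{\log n})$ expected time.
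\end{abstract}

\section{Introduction}

\subsection{Dynamic shortest paths}

In the dynamic \emph{All-Pairs Shortest Paths} (APSP) problem we have to keep track of the distances in a weighted directed graph on $n$ vertices while its weights change. An algorithm is \emph{explicit} if it holds the whole distance matrix after each update. A \emph{distance oracle} may instead do some of its work when a distance is requested.

Demetrescu and Italiano \cite{DI} gave an explicit algorithm with $\tilde O(n^2)$ amortized update time. No explicit algorithm can do much better in the worst case, since one edge may carry a constant fraction of all shortest paths. A typical edge carries far fewer, and one would like a running time that reflects this.

\subsection{Average case results}

The basic average case model is the complete directed graph with independent weights, either uniform on $[0,1]$ or exponential. Work on the static problem in this model goes back to Spira \cite{Spira}. Peres, Sotnikov, Sudakov and Zwick \cite{PSSZ} solved it in optimal $O(n^2)$ expected time. Wilson and Zwick \cite{WZ} obtained the same bound by showing that a single source can be handled in $O(n)$ time, once both the outgoing and the incoming adjacency lists are sorted. They do not consider updates.

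A \emph{random edge update} replaces the weight of an edge by an independent sample. Friedrich and Hebbinghaus \cite{FH} studied random updates in undirected random graphs. For dense graphs their bound is $O(n^{\varepsilon})$, for every $\varepsilon>0$. Peres \textit{et al.} \cite{PSSZ} obtained $O(\log^2 n)$ expected update time for the complete directed graph. They also showed that a random edge lies on $(1+o(1))\ln n$ shortest paths in expectation, and left open whether the update time can be brought down to $O(\log n)$. We know of no improvement on their bound.

\subsection{A new dynamic APSP algorithm}

We give an explicit algorithm with $O(\log n)$ expected update time (Theorem~\ref{T-main}), which is best possible (Theorem~\ref{T-lower}).

There is time for only a constant amount of work per changed distance. A vertex that loses its shortest path has about $\log n$ incoming edges that are cheap enough to lie on the new one, so we cannot look at all of them. The way out is the idea of Wilson and Zwick. Vertices closer to the source than some threshold scan forward, and vertices beyond it scan backward, each up to twice its distance from the threshold. The edges found, called \emph{pertinent}, include the shortest paths tree, and there are only $O(1)$ of them per vertex on average.

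We keep the pertinent edges of every source from one update to the next. Three further ingredients are needed. First, the threshold in \cite{WZ} is the median distance, which moves. We use a fixed threshold, so that a vertex has to rescan only when its own distance changes. Second, the priority queues of \cite{WZ} take constant time per operation only when amortized over $\Theta(n)$ operations, whereas most of our repairs are tiny. We work in phases and need no priority queue. Third, the vertices affected by an update are not typical vertices, and we have to show that they are nevertheless cheap to repair.

\subsection{A new dynamic distance oracle}

The $\Omega(\log n)$ lower bound applies only to explicit algorithms. Lowering the threshold by $\ln k$ shrinks the forward part of the search by a factor of $k$ and enlarges the backward part. We maintain the forward part, and leave the backward part to the query. This gives $O((\log n)/k)$ expected update time and $O(k)$ expected query time for $1\le k\le\ln n$ (Theorem~\ref{T-oracle}). Thus both operations can take $O(\sqrt{\log n})$ expected time. Alternatively, updates can take \emph{constant} expected time, with $O(\log n)$ expected time per query.

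\subsection{On the probabilistic model}

We multiply all weights by $n$. Each weight $c(u,v)$ is then uniform on $[0,n]$, or exponential with mean $n$. In both cases the density is at most $1/n$ everywhere and at least $1/(\ee n)$ on $[0,n]$, and the weight is stochastically dominated by the exponential one. Almost surely different paths have different weights, and we assume that this is so. Throughout, $n$ is large, and
\[ M=\ln n,\qquad \Lambda=\lceil 12M\rceil . \]

The sequence of updated edges and queried pairs is arbitrary, as long as it is independent of the weights. The graph therefore has the same distribution at all times. Our bounds on running times are invariant under relabeling of the vertices, so in computing their expectations we may take the updated edge to be uniformly random. The bounds hold for each operation separately, with no amortization. The algorithms are deterministic and their answers are always exact. As in \cite{PSSZ,WZ}, arithmetic on weights, including rounding to a bucket index, takes unit time.

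\subsection{Related results}

We use several known ideas besides those of \cite{WZ}. Recomputing only the affected part of a tree is standard; see Ramalingam and Reps \cite{RR}. Frigioni \textit{et al.} \cite{FMN} assign each edge to an owner in order to limit scanning. Their ownership is fixed by the structure of the graph, while ours is determined by distances. Weight decreases are handled through the distance matrix, in the spirit of Ausiello \textit{et al.} \cite{AIMN}. Our phases follow the $\Delta$-stepping algorithm of Meyer and Sanders \cite{MS}. Inequality~\eqref{E-swap} below is a second moment version of a comparison used by Chebolu \textit{et al.} \cite{CFMS} to study Vickrey payments.

Our oracle is an unbalanced bidirectional search whose larger half is stored. Luby and Ragde \cite{LR} showed that a balanced search, with nothing stored except sorted lists, takes $O(\sqrt n\log n)$ expected time.

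\subsection{Organization of paper}

Section~\ref{S-pert} recalls pertinent edges. Section~\ref{S-alg} presents the explicit algorithm and bounds its running time in terms of a few parameters of the graph, which are estimated in Section~\ref{S-prob}. Section~\ref{S-lower} gives the matching lower bound. The oracle is described and analyzed in Section~\ref{S-oracle}. Section~\ref{S-concl} lists some open problems.

\section{Pertinent edges}\label{S-pert}

Fix a source $s$, and write $d(v)$ for the distance $d(s,v)$. The following definition and lemma are due to Wilson and Zwick \cite{WZ}. They make sense for any threshold, and we use the constant $M=\ln n$.

\begin{definition}
The edge $(u,v)$ is \emph{out-pertinent} if $c(u,v)\le 2(M-d(u))$, and \emph{in-pertinent} if $c(u,v)<2(d(v)-M)$.
\end{definition}

\begin{lemma}\label{L-pert}
Every edge of the shortest paths tree is out-pertinent or in-pertinent.
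\end{lemma}

\begin{proof}
A tree edge satisfies $c(u,v)=(M-d(u))+(d(v)-M)$. If the first term is smaller than $c(u,v)/2$, then the second is larger than $c(u,v)/2$.
\end{proof}

We say that an out-pertinent edge is \emph{owned} by its tail and is a \emph{guest} of its head. An in-pertinent edge is owned by its head and is a guest of its tail. An edge of both kinds is counted twice. The edges owned by $v$ have weight at most $2|d(v)-M|$, and form a prefix of one of the two sorted adjacency lists of $v$. Given the weights, they depend only on $d(v)$. The guests of $v$ cannot be found by a short scan, so we store them.

\section{The dynamic forward-backward algorithm}\label{S-alg}

An edge is \emph{light} if its weight is at most $2\Lambda$, and \emph{short} if its weight is less than $1/4$. A graph is \emph{tame} if all its distances are less than $\Lambda$. In a tame graph every pertinent edge is light.

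Let $e=(x,y)$ be the updated edge. Let $G_0$ be the graph in which $e$ has the smaller of its old and new weights, and $G_1$ the graph in which it has the larger. For a source $s$, let $d_0(v)\le d_1(v)$ be the distances to $v$ in these graphs. The \emph{affected} vertices are
\[ Z=\{v: d_0(v)<d_1(v)\}. \]
Since shortest paths are unique, $v\in Z$ if and only if the shortest path to $v$ in $G_0$ uses $e$. So $Z$ is either empty or the subtree of $y$ in the shortest paths tree of $G_0$.

\subsection{Description of the algorithm}

The algorithm keeps the weight matrix, and sorted lists $Out[v]$ and $In[v]$ of the light edges leaving and entering each vertex. For each source $s$ it keeps distances $d_s[v]$, parents $p_s[v]$, and doubly linked lists of children. Whenever a parent pointer changes, these lists are adjusted.

For each source there is also a \emph{record} for every pertinent edge and owner. A record belongs to three doubly linked lists: the edges of its owner, the guests of the other endpoint, and the records of the same edge over all sources. To \emph{refresh} a vertex is to delete the records it owns and create them anew, by scanning a prefix of one of its lists.

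If the old graph is not tame, we rebuild everything in $O(n^3)$ time. Otherwise, if neither weight of $e$ is light, we only store the new weight. In the remaining case we correct $Out[x]$ and $In[y]$ and delete all records of $e$. For every source, we create the records of $e$ called for by its new weight and the old distances. This takes $O(n)$ time. We then run one of the following two procedures for each source $s$.

\paragraph{Weight decrease.}
Let $\tilde d(v)=d_s[x]+c(e)+d_y[v]$. To \emph{try} $v$ is to check whether $\tilde d(v)<d_s[v]$. If so, we set $d_s[v]\gets\tilde d(v)$ and $p_s[v]\gets p_y[v]$ (or $p_s[v]\gets x$ if $v=y$), and push $v$ on a stack.

We begin by trying $y$. While the stack is not empty, we pop a vertex $u$. We try the heads of its outgoing guests, and the heads of the edges in $Out[u]$ of weight at most $2(M-d_s[u])$. At the end we refresh all popped vertices.

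\paragraph{Weight increase.}
If $p_s[y]\ne x$ there is nothing to do. Otherwise we list the subtree $Z$ of $y$. Its vertices are declared \emph{open}, and all others are \emph{settled}. To \emph{relax} $(u,v)$ is to check whether $v$ is open and $d_s[u]+c(u,v)<d_s[v]$, and if so to lower $d_s[v]$ to this value and set $p_s[v]\gets u$. Open vertices are kept in a list. Those with labels below $\Lambda$ are also kept in buckets of width $1/4$.

\begin{enumerate}
\item Delete the records owned by vertices of $Z$. For each $v\in Z$, set $d_s[v]\gets\infty$, and relax the remaining incoming guests of $v$.
\item For $b=\frac14,\frac12,\frac34,\dots,\Lambda$, perform the following \emph{phase}.
\begin{enumerate}
\item If $b>M$, each open vertex $v$ continues its scan of $In[v]$ through all edges of weight less than $2(b-M)$. A scanned edge $(u,v)$ is relaxed if $u$ is settled. Otherwise it is added to a list of \emph{requests} at $u$.
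\item Put the open vertices with labels below $b$ in a first-in first-out queue. Repeatedly remove a vertex and relax its short outgoing edges. A vertex whose label is lowered to a value below $b$ joins the queue, unless it is already there.
\item Settle all open vertices with labels below $b$. Each of them relaxes its requests and its out-pertinent edges.
\end{enumerate}
\item If an open vertex remains, the new graph is not tame, and we rebuild everything. Otherwise, refresh the vertices of $Z$.
\end{enumerate}

\paragraph{Preprocessing.}
We extract and sort the light edges. For each source $s$ we set $d_s[s]=0$, create the records owned by $s$, and run Steps 1--3 with $Z=V\setminus\{s\}$.

\subsection{Correctness of the algorithm}

We assume that the old graph is tame and that its data structure is correct. Vertices outside $Z$ keep their distances, their parents and, apart from $e$, the edges they own. It is therefore enough to show that the new distances of $Z$ are found.

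\begin{lemma}
The procedure for a weight decrease pops exactly the vertices of $Z$, and gives them their correct distances and parents.
\end{lemma}

\begin{proof}
No shortest path to $x$ or from $y$ uses $e$. So $d_s[x]$ and the tree of $y$ do not change, and $d_0(v)=\min\{d_1(v),\tilde d(v)\}$. Hence the first try of $v$ succeeds exactly when $v\in Z$, and it then sets the correct values. Later tries fail.

It remains to show that all of $Z$ is tried. Its root $y$ is. Let $(u,v)$ be an edge of the new tree with $u,v\in Z$, and suppose that $u$ is popped. If $(u,v)$ is out-pertinent in $G_0$, it is found in $Out[u]$. Otherwise Lemma~\ref{L-pert} gives $c(u,v)<2(d_0(v)-M)\le2(d_1(v)-M)$, so the edge is a stored guest of $u$.
\end{proof}

\begin{lemma}
In the procedure for a weight increase, the vertices of $Z$ that are settled by the end of phase $b$ are exactly those with $d_1(v)<b$, and their labels and parents are correct.
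\end{lemma}

\begin{proof}
We use induction on $b$. A finite label is always the weight of a walk from $s$ in $G_1$, so no vertex with $d_1(v)\ge b$ is settled too early. Let $v\in Z$ satisfy $b-\frac14\le d_1(v)<b$, and let $u$ be its parent in the tree of $G_1$. The edge $(u,v)$ is light.

Suppose first that $u$ was settled before this phase. If $(u,v)$ is out-pertinent in $G_1$, it was relaxed in Step 1 when $u\notin Z$, and in an earlier Step 2(c) when $u\in Z$. Otherwise, by Lemma~\ref{L-pert},
\[ c(u,v)<2(d_1(v)-M)<2(b-M). \]
So $v$ has scanned the edge by the end of the current Step 2(a), and the edge was relaxed either when it was scanned or when $u$ was settled. In all these cases the label of $v$ is correct when Step 2(b) begins.

Suppose next that $u$ is open at the start of the phase. Then $b-\frac14\le d_1(u)\le d_1(v)<b$, so $(u,v)$ is short. By induction along the tree, $u$ has its correct label by some point in Step 2(b). It is afterwards removed from the queue, and $v$ then receives its correct label.
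\end{proof}

The same proof shows that the preprocessing is correct.

\subsection{Complexity of the algorithm}

We bound the running time using three parameters of a vertex $v\ne s$:
\begin{itemize}
\item $a_v$ is the least number $a\ge1$ such that, for every $r\ge0$, at most $a(1+r)$ edges of weight at most $r$ enter or leave $v$.
\item $K_v$ is the number of vertices in the component of $v$ in the graph of short edges, with directions ignored.
\item $g_v$ is the number of guests of $v$.
\end{itemize}
Let
\[ Y_v=g_v+K_v^2+a_v\bigl(1+|d(v)-M|\bigr). \]
When we discuss an update, $Y_v$ is evaluated in $G_0$, and $\Delta_v=d_1(v)-d_0(v)$.

\begin{lemma}\label{L-cost}
Apart from rebuilding, the time spent on a source is $O(1)$ if $Z=\varnothing$, and otherwise
\[ O\Bigl(M+\sum_{v\in Z}Y_v(1+\Delta_v)\Bigr). \]
\end{lemma}

\begin{proof}
The bounds given by $a_v$ and $K_v$ in $G_0$ are also valid in $G_1$, whose weights are no smaller. Also, $|d_1(v)-M|\le|d_0(v)-M|+\Delta_v$. So for $i=0,1$, a scan of a list of $v$ up to weight $2|d_i(v)-M|+\frac12$ costs $O(Y_v(1+\Delta_v))$.

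This pays for the old and new records owned by $v$, and for the scans of $Out[v]$ for out-pertinent edges. It also pays for the scan of $In[v]$ in Step 2(a), and for the requests that this scan creates. Step 2(a) visits $v$ only in phases with $M<b\le d_1(v)+\frac14$, and there are $O(1+|d_1(v)-M|)$ of those.

A guest of $v$ whose owner is outside $Z$ is also a guest of $v$ in $G_0$, so there are at most $g_v$ of them. Every other guest is charged to its owner.

Step 2(b) is the queue-based Bellman--Ford algorithm, run on short edges. Different components do not interact, and a component with $K$ vertices is finished after at most $K$ passes. A vertex $v$ enters the queue only in the phase in which it is settled. So it is removed at most $K_v$ times, at a cost of $O(K_v)$ each. The initial queue is the current bucket. Finally, there are $O(M)$ phases and buckets.
\end{proof}

\begin{theorem}\label{T-main}
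On a complete directed graph with independent uniform or exponential weights, the algorithm maintains the distance matrix and all shortest paths trees in $O(\log n)$ expected time per random edge update. The expected preprocessing time and the expected space are $O(n^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-dist} below, the graph is tame except with probability $O(n^{-7/2})$, so rebuilding contributes $o(1)$. One of the two weights of $e$ is light with probability at most $4\Lambda/n$. The $O(n)$ work done in that case therefore contributes $O(M)$. By Lemma~\ref{L-affected}, the expected number of sources with $Z\ne\varnothing$ is at most $2$, and the sum in Lemma~\ref{L-cost}, taken over all sources, has expectation $O(M)$.

Extracting and sorting the light edges takes $O(n^2)$ expected time. The rest of the preprocessing time, and the space, are $O(n+\sum_{v\ne s}Y_v)$ for each source $s$. The expectation of this is $O(n)$ by Lemma~\ref{L-local}.
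\end{proof}

\section{Performance with random edge weights}\label{S-prob}

In this section $s\ne v$ are fixed vertices, and $d=d(s,v)$.

\subsection{Distances}

There are at most $n^{\ell-1}$ simple paths with $\ell$ edges from $s$ to $v$, and the joint density of the weights on each is at most $n^{-\ell}$. Hence, for any function $\varphi\ge0$ of the sequence of weights on a path,
\begin{equation}\label{E-count}
\E\sum_{P:\,s\to v}\varphi(P)\le\frac1n\sum_{\ell\ge1}\int_{[0,\infty)^\ell}\varphi(c_1,\dots,c_\ell)\,dc .
\end{equation}
We use this together with the formula
\begin{equation}\label{E-simplex}
\int_{c_1+\dots+c_\ell\le T}c_1^q\,dc=\frac{q!\,T^{\ell+q}}{(\ell+q)!}.
\end{equation}

For exponential weights we also use the following description of Davis and Prieditis \cite{DP} and Janson \cite{Janson}; the directed case is in \cite[Section 5.1]{WZ}. Order the vertices by their distance from $s$, with $s$ first. The gaps $T_i$ between the $i$-th and $(i+1)$-st distances are independent exponential variables with means $\mu_i=\frac1i+\frac1{n-i}$. The position of $v$ is uniform in $\{2,\dots,n\}$ and independent of the gaps. Since $\sum_i\mu_i^2=O(1)$, for a fixed $\theta>0$ with $\theta\mu_i\le0.9$ for all $i\in I$ we get
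\begin{equation}\label{E-mgf}
\E\exp\Bigl(\theta\sum_{i\in I}T_i\Bigr)=\prod_{i\in I}\frac1{1-\theta\mu_i}=O\Bigl(\exp\Bigl(\theta\sum_{i\in I}\mu_i\Bigr)\Bigr).
\end{equation}

\begin{lemma}\label{L-dist}
We have $\E\exp(|d-M|/2)=O(1)$. In particular, the graph is tame except with probability $O(n^{-7/2})$.
\end{lemma}

\begin{proof}
By \eqref{E-count} and \eqref{E-simplex}, $\Pr[d\le M-z]\le\ee^{-z}$. This takes care of the lower tail.

For the upper tail we may assume, by domination, that the weights are exponential. If $v$ is in position $j$, then $d=\sum_{i<j}T_i$, and
\[ \sum_{i<j}\mu_i\le M+\ln\frac n{n-j+1}+O(1). \]
Applying \eqref{E-mgf} with $\theta=\frac12$ gives
\[ \E\,\ee^{(d-M)/2}=O\Bigl(\frac1n\sum_{j=2}^n\sqrt{\frac n{n-j+1}}\Bigr)=O(1). \]
Thus $\Pr[d\ge\Lambda]=O(n^{-11/2})$, and we take a union bound over all pairs.
\end{proof}

\subsection{The cost of a typical vertex}

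\begin{lemma}\label{L-local}
We have $\E\,Y_v^4=O(1)$.
\end{lemma}

\begin{proof}
For an integer $j\ge1$, the number $N_j$ of edges at $v$ of weight at most $j$ is binomial with mean at most $2j$. So $\Pr[N_j\ge\lambda j]\le\ee^{-(\lambda-4)j}$. As $a_v\le\max\{1,\sup_jN_j/j\}$, the variable $a_v$ has an exponential tail, uniformly in $n$. By Lemma~\ref{L-dist} and the Cauchy--Schwarz inequality, all moments of $a_v(1+|d-M|)$ are bounded.

Pairs of vertices are joined by short edges independently, each with probability at most $1/(2n)$. Exploring the component of $v$ shows that $\Pr[K_v>j]$ is at most the probability that a binomial variable with mean $j/2$ is at least $j$. So $K_v$ has an exponential tail as well.

It remains to bound $g_v$. Let $d'$ denote distances from $s$ in the graph with $v$ removed. An outgoing guest $(v,u)$ satisfies
\[ c(v,u)<2(d(u)-M)\le2|d'(u)-M|. \]
For an incoming guest $(u,v)$ there are two cases. If $d(u)=d'(u)$, then $c(u,v)\le2|d'(u)-M|$. Otherwise the shortest path to $u$ passes through $v$, and then $c(u,v)\le2(M-d(u))\le 2|d-M|$. Hence
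\[ g_v\le a_v(1+2|d-M|)+B, \]
where $B$ counts the edges, in either direction, that join $v$ to some vertex $u$ and have weight at most $2|d'(u)-M|$.

Given the graph without $v$, the variable $B$ is a sum of independent indicators, with mean at most $\beta=\frac4n\sum_u|d'(u)-M|$. So $\E B^4=O(1+\E\beta^4)$, and by convexity $\E\beta^4=O(\frac1n\sum_u\E|d'(u)-M|^4)$. The term $u=s$ contributes $O(M^4/n)$. For the other terms we apply Lemma~\ref{L-dist} to the graph on $n-1$ vertices. Its weights differ from the normalized ones by a factor of $n/(n-1)$, so $\E|d'(u)-M|^4=O(1)$.
\end{proof}

\subsection{The edges of a shortest path}

Let $P$ be the shortest path from $s$ to $v$, let $\ell(P)$ be its number of edges, and let
\[ \Phi=\sum_{f\in P}(1+c(f))^2 . \]
Note that $\Phi$ bounds both $\ell(P)$ and $\sum_{f\in P}c(f)^2$.

\begin{lemma}\label{L-path}
We have $\E\,\Phi^2=O(M^2)$.
\end{lemma}

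\begin{proof}
If $P$ has weights $c_1,\dots,c_\ell$, then by convexity $\Phi^8\le2^{15}\ell^7\sum_i(1+c_i^{16})$. So for $T\ge1$, \eqref{E-count} and \eqref{E-simplex} give
\[ \E[\Phi^8\mathbf 1_{d\le T}]=O\Bigl(\frac1n\sum_{\ell\ge1}\ell^8\Bigl(\frac{T^\ell}{\ell!}+\frac{T^{\ell+16}}{(\ell+16)!}\Bigr)\Bigr)=O\Bigl(\frac{T^8\ee^T}n\Bigr). \]
Let $A_0$ be the event $d\le M$. For $j\ge1$, let $A_j$ be the event $M+j-1<d\le M+j$. Lemma~\ref{L-dist} gives $\Pr[A_j]=O(\ee^{-j/2})$. By H\"older's inequality,
\[ \E[\Phi^2\mathbf 1_{A_j}]\le\E[\Phi^8\mathbf 1_{A_j}]^{1/4}\,\Pr[A_j]^{3/4}=O\bigl((M+j)^2\,\ee^{j/4-3j/8}\bigr). \]
The sum of these bounds over $j$ is $O(M^2)$.
\end{proof}

\subsection{The cost of the affected vertices}

\begin{lemma}\label{L-affected}
In a random edge update, the expected number of sources with $Z\ne\varnothing$ is at most $2$, and
\[ \E\sum_s\sum_{v\in Z}Y_v(1+\Delta_v)=O(M). \]
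\end{lemma}

\begin{proof}
Let $G$ be a graph drawn from the model. The minimum of two independent weights has at most twice the density of a single weight. So for every fixed $e$ and every function $F\ge0$ of the graph,
\begin{equation}\label{E-double}
\E F(G_0)\le2\,\E F(G).
\end{equation}
A uniformly random edge lies in a given shortest paths tree of $G$ with probability $1/n$. This gives the first claim.

There are as many pairs $s\ne v$ as there are edges. For the second claim it is therefore enough to fix $s$ and $v$, and prove that
\begin{equation}\label{E-goal}
\sum_e\E[\mathbf 1_{v\in Z}\,Y_v(1+\Delta_v)]=O(M),
\end{equation}
where each term refers to an update of the edge $e$. By \eqref{E-double} and Lemmas~\ref{L-local} and~\ref{L-path},
\begin{equation}\label{E-Y}
\sum_e\E[\mathbf 1_{v\in Z}\,Y_v^2]\le2\,\E[\ell(P)\,Y_v^2]\le2\,(\E\Phi^2\cdot\E Y_v^4)^{1/2}=O(M).
\end{equation}

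We turn to $\Delta_v$. Fix $e=(x,y)$ and condition on all other weights. Let $\tau=\hat d(s,v)-\hat d(s,x)-\hat d(y,v)$, where $\hat d$ denotes distances in the graph without $e$. Then $e$ lies on the shortest path exactly when $c(e)<\tau$, and the distance from $s$ to $v$ is a constant plus $\min\{c(e),\tau\}$. We claim that, under this conditioning,
\begin{equation}\label{E-swap}
\E[\mathbf 1_{v\in Z}\,\Delta_v^2]\le12\,\ee\cdot\E[\mathbf 1_{e\in P}\,c(e)^2],
\end{equation}
where the right-hand side refers to $G$.

Both sides vanish if $\tau\le0$. Otherwise, let $c_0<c_1$ be the two weights of $e$, and let $\sigma=\min\{\tau,n\}$. We have $v\in Z$ only if $c_0<\tau$, and then $\Delta_v\le\min\{c_1,\tau\}$. So the left-hand side is at most $(2\tau/n)\tau^2$ when $\tau\le n$, and at most $\E c_1^2\le4n^2$ when $\tau>n$. In both cases it is at most $4\sigma^3/n$. The expectation on the right is at least $\int_0^\sigma z^2/(\ee n)\,dz=\sigma^3/(3\ee n)$. This proves \eqref{E-swap}.

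We now remove the conditioning and sum over $e$. Together with \eqref{E-double}, this gives
\[ \sum_e\E[\mathbf 1_{v\in Z}(1+\Delta_v)^2]=O(\E\Phi)=O(M). \]
Combining this with \eqref{E-Y} by the Cauchy--Schwarz inequality gives \eqref{E-goal}.
\end{proof}

\section{Lower bound for explicit algorithms}\label{S-lower}

The following bound follows from the count of shortest paths through a random edge in \cite{PSSZ}. We include a short proof that covers both distributions.

\begin{theorem}\label{T-lower}
A random edge update changes $\Omega(\log n)$ distances in expectation. Every explicit algorithm therefore needs $\Omega(\log n)$ expected update time.
\end{theorem}

\begin{proof}
If the updated edge lies on the old shortest path of a pair, then the distance of that pair changes almost surely. So the expected number of changes is at least $\E\,\ell(P)$. By \eqref{E-count} and \eqref{E-simplex},
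\[ \Pr[\ell(P)\le M/10,\ d\le2M]\le\frac1n\sum_{\ell\le M/10}\frac{(2M)^\ell}{\ell!}\le\frac{20^{M/10}\,\ee^{M/10}}n\le n^{-3/5}. \]
By Lemma~\ref{L-dist}, $\Pr[d>2M]=o(1)$. Hence $\E\,\ell(P)\ge(1-o(1))M/10$.
\end{proof}

\section{Trading update time for query time}\label{S-oracle}

Fix an integer $1\le k\le M$, and let $R=\ln(n/k)$. Let $m(s)$ be the smallest weight of an edge leaving $s$, or $\Lambda/2$ if that is smaller. The threshold of $s$ is now
\[ M_s=R+m(s)\le\Lambda . \]
The term $m(s)$ compensates for a slow start of the search from $s$.

\subsection{Description of the oracle}

We keep the weight matrix and the sorted lists of light edges as before.

\paragraph{The forward part.}
In this section the last vertex of a path may repeat an earlier vertex. All its other vertices are distinct. The \emph{reach} of a path is its weight minus half the weight of its last edge. The condition that the reach is at most $M_s$ is the out-pertinence condition for the last edge, with the weight of the preceding part of the path in place of the distance.

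Let $h=4\Lambda$. Let $\cP_s$ consist of the empty path at $s$ and all paths from $s$ with at most $h$ edges and reach at most $M_s$. This set is closed under taking prefixes and uses only light edges. We store it as a tree. A depth-first search that scans prefixes of the $Out$ lists builds it in time linear in its size.

The stored paths are also kept in doubly linked lists, indexed by their last edge, by their last vertex, and by their pair of endpoints. We keep the least weight $\low(s,u)$ of a path of $\cP_s$ that ends at $u$, or $\infty$ if there is none. A counter holds the number of stored paths with exactly $h$ edges.

\paragraph{The backward part.}
For a target $t$, the \emph{key} of an edge $(u,w)$ is $d(w,t)+c(u,w)/2$. The \emph{backward sequence} of $t$ lists the edges with keys below $\Lambda$ in increasing order of key, each with the value $c(u,w)+d(w,t)$. It ends with a sentinel of key $\Lambda$.

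The first $j$ entries can be generated in $O(j\log(j+1))$ time by a backward search in the style of Spira \cite{Spira}. Initially only $t$ is reached. A heap holds the next edge of $In[w]$, with its key, for every reached vertex $w$. When an edge $(u,w)$ is extracted, it is output and replaced by its successor in $In[w]$. An \emph{arrival} at $u$, with key $c(u,w)+d(w,t)$, is inserted too. The first arrival at $u$ to be extracted gives $d(u,t)$, and $u$ becomes reached.

For each $t$ we cache the first $\kappa=\lceil M^2\rceil$ entries. We \emph{register} $t$ at the at most $\kappa+1$ vertices reached while generating them. The cache depends only on the $In$ lists of these vertices.

\paragraph{Queries.}
To find $d(s,t)$, set $U\gets\low(s,t)$ and go through the backward sequence of $t$. At an entry with key $r$, return $U$ if $U\le M_s+r$. Otherwise, \emph{process} the entry $(u,w)$ by setting
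\[ U\gets\min\{U,\ \low(s,u)+c(u,w)+d(w,t)\}. \]
If the cache runs out, the sequence is generated again, for as long as it is needed. If the counter is positive, or if we do not stop at the sentinel, we run Dijkstra's algorithm in $O(n^2)$ time instead.

\paragraph{Updates.}
If neither weight of $e=(x,y)$ is light, we only store the new weight. Otherwise we do the following.
\begin{enumerate}
\item Correct $Out[x]$ and $In[y]$, and regenerate the caches registered at $y$.
\item If $m(x)$ has changed, delete $\cP_x$. Delete all stored paths through $e$. For each pair $(s,u)$ whose lightest stored path was deleted, recompute $\low(s,u)$ by scanning the list of the pair.
\item If the new weight is light, go through the stored paths that end at $x$. For each one that can be extended by $e$, mark its vertices and insert all its extensions through $e$ by depth-first search.
\item If $m(x)$ has changed, build $\cP_x$.
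\end{enumerate}

\subsection{Correctness of the oracle}

Let $D=d(s,t)$, and let $J$ be the number of edges in the backward sequence whose keys are less than $D-M_s$.

\begin{lemma}\label{L-query}
A query returns $D$ and processes at most $J$ entries. It runs Dijkstra's algorithm only if the counter is positive or $D>\Lambda$.
\end{lemma}

\begin{proof}
Suppose that the counter is zero. Then every path from $s$ of reach at most $M_s$ is stored. We always have $U\ge D$. We claim that $U=D$ once all edges with keys below $D-M_s$ have been processed.

If the shortest path has reach at most $M_s$, this holds from the start. Otherwise, let $(u,w)$ be its first edge whose midpoint lies farther than $M_s$ from $s$. The prefix ending at $u$ is stored, so $\low(s,u)=d(s,u)$. The key of $(u,w)$ is the distance from its midpoint to $t$, which is less than $D-M_s$. Processing this edge sets $U=D$.

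If the query stops at key $r$, then $D-M_s\le U-M_s\le r$, so $U=D$ by the claim. Conversely, the claim shows that the query stops no later than the first entry with key at least $D-M_s$. Such an entry exists if $D\le\Lambda$.
\end{proof}

\subsection{Complexity of updates}

\begin{lemma}\label{L-size}
We have $\E|\cP_s|=O(n/k)$. The counter is positive with probability $O(n^{-3})$.
\end{lemma}

\begin{proof}
Counting as in \eqref{E-count}, the expected number of paths with $\ell\ge1$ edges and reach at most $T$, from a given vertex, is at most $2T^\ell/\ell!$. So the expected value of the counter is at most $2n\Lambda^h/h!\le2n(\ee/4)^{4\Lambda}=O(n^{-3})$.

The expected number of stored paths from $s$ with at most one edge is $O(M)$. Now condition on the edges leaving $s$. The expected number of longer stored paths that begin with the edge $f$ is at most
\[ 2\,\ee^{M_s-c(f)}=2\,\frac nk\,\ee^{m(s)-c(f)}. \]
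Let $m'$ be the smallest weight of an edge other than $f$ that leaves $s$. It is independent of $c(f)$, its expectation is $O(1)$, and $m(s)\le\min\{m',c(f)\}$. Therefore
\[ \E\,\ee^{m(s)-c(f)}\le\E\,\ee^{-\max\{0,\,c(f)-m'\}}\le\frac{\E m'+1}n=O(1/n). \]
Summing over $f$ completes the proof.
\end{proof}

\begin{lemma}\label{L-update}
The expected update time is $O(M/k)$.
\end{lemma}

\begin{proof}
We take $e$ to be uniformly random. By Chernoff's bound, the largest number of light edges at a vertex has expectation $O(M)$. So correcting the lists costs $O(M^2/n)$ in expectation. There are at most $n(\kappa+1)$ registrations in all, so the expected number of regenerated caches is $O(\kappa M/n)$. Each costs $O(\kappa\log\kappa)$. Step 1 therefore contributes $o(1)$.

A path contains $e$ with probability at most $h/(n(n-1))$. By Lemma~\ref{L-size}, the expected number of stored paths through $e$, in either the old or the new graph, is $O(M/k)$. This pays for the deletions and insertions of such paths.

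The list of a pair is scanned only if its lightest path contains $e$. Given the old graph, this has probability at most $h/(n(n-1))$. The total length of the lists has expectation $O(n^2/k)$, so these scans cost $O(M/k)$.

Step 3 is performed with probability $O(M/n)$, independently of the old graph. The expected number of old stored paths ending at $x$ is $O(n/k)$, so going through them costs $O(M/k)$. Marking takes $O(h)$ time for each new stored path whose last edge is $e$, and the expected number of those is $O(1/k)$.

Finally, $m(x)$ changes only if $e$ was the lightest edge leaving $x$, or if its new weight is below $\Lambda/2$. Given $x$ and the old graph, this has probability $O(M/n)$. So deleting $\cP_x$ costs $O(M/k)$ in expectation. The old and new graphs are exchangeable, so the same holds for building it.
\end{proof}

\subsection{Complexity of queries}

\begin{lemma}\label{L-J}
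We have $\E J^{3/2}=O(k^{3/2})$.
\end{lemma}

\begin{proof}
We first treat exponential weights. For these we bound the number of all edges with keys below $\rho=D-M_s$, whether or not their keys are below $\Lambda$.

Explore the graph from $s$ at unit speed until time $M_s$, which is a stopping time, and condition on what has been seen. Let $S$ be the set of vertices reached, and let $N=|S|$. If $t\in S$, then $J=0$, so assume that $t\notin S$. For an edge $(u,w)$ with $w\notin S$, let
\[ c'(u,w)=\begin{cases}c(u,w)-(M_s-d(s,u))&\text{if }u\in S,\\ c(u,w)&\text{if }u\notin S.\end{cases} \]
By the memoryless property, these are independent exponential variables with mean $n$.

Now explore backward from $t$ at unit speed, using the weights $c'$, and stop upon reaching $S$. Considering the last vertex of $S$ on the shortest path shows that we stop at time $\rho$. If $d(w,t)<\rho$, then the shortest path from $w$ to $t$ avoids $S$, since otherwise $D<M_s+\rho$. So the vertices $w$ with $d(w,t)<\rho$ are exactly those reached before we stop, and $w$ is reached at time $d(w,t)$. As $c'\le c$, it is enough to count the edges $(u,w)$ with
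\begin{equation}\label{E-key}
c'(u,w)<2(\rho-d(w,t)).
\end{equation}

Say that an edge is \emph{completed} when the backward exploration has run along its whole length. Until we stop, each reached vertex has $N$ uncompleted incoming edges from $S$, out of at most $n$ in all. So each completed edge comes from $S$ with probability at least $N/n$, and the number of completed edges is dominated by a geometric variable with mean $n/N$.

Let $X=\sum_w(\rho-d(w,t))$, summed over the reached vertices. While $j$ vertices are reached, this sum accumulates at rate $j$, and the exploration stops at rate $jN/n$. So $X$ is exponential with mean $n/N$. Given the exploration, the uncompleted edges into a reached vertex $w$ satisfy \eqref{E-key} independently, each with probability at most $(\rho-d(w,t))/n$. The number of uncompleted edges satisfying \eqref{E-key} is thus a sum of independent indicators with mean at most $X$. It follows that $\E[J^2\mid N]=O((n/N)^2)$, and hence
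\[ \E[J^{3/2}\mid N]=O((n/N)^{3/2}). \]

It remains to show that $N$ is rarely small. We have $m(s)=T_1$ unless $T_1>\Lambda/2$, which has probability $O(n^{-6})$. When $m(s)=T_1$, the event $N\le j$ is the event $T_2+\dots+T_j>R$. For $2\le i\le n/2$ we have $\frac74\mu_i\le0.9$, and for $j\le n/2$ we have $\sum_{i=2}^j\mu_i\le\ln j+O(1)$. So \eqref{E-mgf} with $\theta=\frac74$ gives
\[ \Pr[N\le j]=O\bigl((jk/n)^{7/4}+n^{-6}\bigr). \]
The same bound is trivial for $j>n/2$. Integrating it gives $\E(n/N)^{3/2}=O(k^{3/2})$.

For uniform weights $c$, consider the exponential weights $-n\ln(1-c/n)$. No weight decreases, and a light weight grows by a factor of at most $1+O(M/n)$. So $D$ does not decrease, while $m(s)$ and every key below $\Lambda$ grow by at most $\frac12$. Every edge counted by $J$ is therefore counted in the exponential graph when $R$ is replaced by $R-1$. The argument above applies, with $\ee k$ in place of $k$.
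\end{proof}

\begin{theorem}\label{T-oracle}
On a complete directed graph with independent uniform or exponential weights, and for every integer $1\le k\le\ln n$, the oracle performs a random edge update in $O((\log n)/k)$ expected time, and returns an exact distance in $O(k)$ expected time. The expected preprocessing time and the expected space are $O(n^2)$.
\end{theorem}

\begin{proof}
The update time is given by Lemma~\ref{L-update}. The bounds on preprocessing and space follow from Lemma~\ref{L-size}, as all the caches together take only $O(n\kappa\log\kappa)$ time to build.

By Lemmas~\ref{L-query}, \ref{L-size} and~\ref{L-dist}, runs of Dijkstra's algorithm contribute $o(1)$ to the expected query time. Reading the cache costs $O(1+\E J)=O(k)$, by Lemma~\ref{L-J}. The sequence is generated again only if $J\ge\kappa$, and this then costs $O(J\log J)$. Since $k\le M$ and $\kappa=\lceil M^2\rceil$,
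\[ \E[J\log J\cdot\mathbf 1_{J\ge\kappa}]\le\frac{\log\kappa}{\sqrt\kappa}\,\E J^{3/2}=O\Bigl(\frac{k^{3/2}\log M}M\Bigr)=O(k).\qedhere \]
\end{proof}

\section{Concluding remarks and open problems}\label{S-concl}

The expected time needed to maintain the distance matrix of a randomly weighted complete directed graph under random edge updates is $\Theta(\log n)$. As the updated edges may be chosen in advance, Theorem~\ref{T-main} also handles the resampling of all edges at a vertex, in $O(n\log n)$ expected time.

We have not proved a lower bound for oracles. In Theorem~\ref{T-oracle} the product of the update and query times is $O(\log n)$ throughout. Can it be made $o(\log n)$?

All our bounds are in expectation. It would be interesting to know how sharply the total time of a long sequence of updates is concentrated, and whether the results extend to the Weibull weights studied in \cite{WZ}.

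\end{document}
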